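\documentclass[a4paper,11pt,DIV=11,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\tH{{\tilde H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Continuous Wavelet Frames on Flag Manifolds:\\
The Group-Theoretic Approach for All Semisimple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spherical wavelets of Antoine and Vandergheynst rest on one representation of the Lorentz group being square-integrable modulo a subgroup. We prove that the same is true for every unitary principal series representation of every connected non-compact semisimple Lie group $G$ with finite centre. More generally, on every flag manifold $G/P$ the rotations and dilations of a single test function form a continuous frame. A Schwartz function on the open cell has an upper frame bound if and only if it is cuspidal. We give a necessary and sufficient condition for the lower bound and verify it for all iterated differences of dilates of a function with non-zero integral. The frames for $L_2(G/P)$ can be made arbitrarily close to tight, but are never tight. All sufficiently dense samplings give discrete frames.
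\end{abstract}

%-----------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%-----------------------------------------------------------------
Wavelet analysis on a compact manifold needs a substitute for dilation. One possibility is to dilate in the spectrum of a Laplace operator. This leads to tight or nearly tight frames in great generality \cite{EW,GM,GP}, but the wavelets at different scales are not images of one another under transformations of the manifold. The other possibility is to take the dilations from a non-compact group acting on the manifold, in the spirit of \cite{GMP,AAG}. Antoine and Vandergheynst \cite{AV99,AV98} did this for spheres, using the Iwasawa decomposition $KAN$ of the Lorentz group: $K$ supplies the rotations, $A$ the dilations, and the wavelets are indexed by $G/N\cong K\times A$. A complete proof of the frame property on $\mathbb S^2$ is due to Dahlke, De Mari, De Vito, Hansen, Hasannasab, Quellmalz, Steidl and Teschke \cite{D}. Other sections of the Lorentz group were studied in \cite{Fe}, the circle and the two-torus in \cite{CG,CGR}, and discretization in \cite{BV}.

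The construction makes sense for every semisimple Lie group $G$ and every flag manifold $G/P$. Examples are the projective spaces, the Grassmannians, the spheres with their CR geometry and the manifolds of complete flags. The basic question is whether it produces frames. To our knowledge, this has been answered only for spheres with their conformal geometry and for the torus. There the open cell of $G/P$ is an Abelian group and the frame operator is a scalar Fourier multiplier, which can be estimated with special functions. In general the open cell is a non-Abelian nilpotent group, the multiplier is matrix valued, and there are several dilation parameters, which contract in some directions while they expand in others.

In this paper, we answer the question affirmatively for all $G$ and $P$. The vanishing mean condition of \cite{AV99,D} is replaced by \emph{cuspidality}, the vanishing of the integrals over the unipotent radicals of the parabolic subgroups, as in the theory of cusp forms. The main work is to prove that this necessary condition already makes different scales almost orthogonal. The Cotlar--Stein lemma then gives the lower frame bound without any computation of multipliers. Recently, Oussa \cite{Ou} constructed nearly tight discrete frames in orbits of all infinite-dimensional irreducible unitary representations of semisimple groups. There the sampling set is an output of the construction, whereas here the index set $K\times A$ and its measure are prescribed.

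The paper is organized as follows. Section \ref{sec:prelim} introduces the wavelet systems, and Section \ref{sec:main} states the results. In Section \ref{sec:unc}, we prove an uncertainty principle on $K$ which is uniform over all scales. It is used in Section \ref{sec:upper} to characterize the upper frame bound. Section \ref{sec:lower} deals with the lower frame bound and with tightness, and Section \ref{sec:disc} with discrete frames.

%-----------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%-----------------------------------------------------------------
\subsection{Continuous wavelet frames on homogeneous spaces}
Let $\pi$ be a unitary representation of a locally compact group $G$ on $\cH$. Let $N'$ be a closed subgroup, $\nu$ a strongly quasi-invariant measure on $\cX=G/N'$, and $\sigma:\cX\to G$ a Borel section. As in \cite{D}, a vector $\eta$ is \emph{admissible} if there are \emph{frame bounds} $0<c_\eta\le C_\eta<\infty$ with
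\begin{equation}\label{frame}
c_\eta\|\phi\|^2\le\int_\cX|\langle\phi,\pi(\sigma(x))\eta\rangle|^2\,d\nu(x)\le C_\eta\|\phi\|^2,\qquad\phi\in\cH .
\end{equation}
If such a vector exists, $\pi$ is \emph{square-integrable modulo} $(N',\sigma)$. The frame is \emph{tight} if one can take $c_\eta=C_\eta$. Whenever the upper bound holds, the integral equals $\langle A_\eta\phi,\phi\rangle$ for a bounded positive operator $A_\eta$, the \emph{frame operator}.

We use two standard inequalities. Let $\mu$ be a Radon measure on $\R^r$, and let $B_H$, $H\in\supp\mu$, be a norm continuous family of operators between two Hilbert spaces. Schur's test gives
\begin{equation}\label{schur}
\int\|B_H\phi\|^2\,d\mu(H)\le\|\phi\|^2\sup_H\int\|B_HB_\tH^*\|\,d\mu(\tH).
\end{equation}
If $\mu$ has compact support, the Cotlar--Stein lemma \cite[Chapter VII]{St}, applied to Riemann sums, gives
\begin{equation}\label{cotlar}
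\Bigl\|\int B_H\,d\mu(H)\Bigr\|\le\sup_H\int\max\{\|B_HB_\tH^*\|,\|B_H^*B_\tH\|\}^{1/2}\,d\mu(\tH).
\end{equation}

\subsection{Group theoretic aspects}
For the facts in this subsection, see \cite[Chapters V and VII]{Kn} and \cite[Section 3.2]{CS}. Let $G$ be a connected non-compact semisimple Lie group with finite centre. Let $\theta$ be a Cartan involution, $\fg=\fk\oplus\fs$ the Cartan decomposition, and $K$ the maximal compact subgroup, with Haar measure $dk$ of mass one. We give $\fg$ the inner product $-B(X,\theta Y)$, where $B$ is the Killing form. Let $P=MAN$ be the Langlands decomposition of a proper parabolic subgroup, and put $K_P=K\cap M$ and $\bar N=\theta N$. The \emph{flag manifold} $G/P=K/K_P$ contains $\bar N$ as an open cell of full measure.

Let $\Sigma$ be the set of roots of $\fa$ in $\fn$, and $2\rho$ their sum with multiplicities. For $\gamma\in\Sigma$, let $\bar\fn_\gamma\subset\bar\fn$ be the root space of $-\gamma$. The simple roots $\alpha_1,\dots,\alpha_r\in\Sigma$ form a basis of $\fa^*$. Every $\gamma\in\Sigma$ is a combination of them with non-negative integer coefficients, whose sum is the \emph{height} of $\gamma$, and
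\begin{equation}\label{gen}
\bar\fn_{\alpha_1},\dots,\bar\fn_{\alpha_r}\ \text{ generate the Lie algebra }\bar\fn .
\end{equation}
Let $H_1,\dots,H_r$ be the dual basis. We identify $H=\sum h_jH_j\in\fa$ with $(h_1,\dots,h_r)\in\R^r$. Inequalities between elements of $\fa$ are meant coordinatewise, and we put
\[
|H|_\infty=\max_j|h_j|,\qquad H^+=\sum_j\max\{h_j,0\}H_j,\qquad d(H)=|H^+-H|_\infty .
\]
The \emph{dilations} of $\bar N$ are $\bar n^H=e^H\bar ne^{-H}$. They multiply $\bar\fn_\gamma$ by $e^{-\gamma(H)}$ and have Jacobian $e^{-2\rho(H)}$. For each $j$ we have $\bar N=\bar U_j\rtimes\bar N_j$, where $\bar U_j$ and $\bar N_j$ belong to the roots with $\gamma(H_j)>0$ and $\gamma(H_j)=0$, respectively. The $\bar U_j$ are the unipotent radicals of the maximal parabolic subgroups containing $MA\bar N$.

Fix $\lambda\in\fa^*$ and an irreducible unitary representation $\omega$ of $M$ on a finite-dimensional space $V$. Since $\omega$ is trivial on $\exp(\fm\cap\fs)$, its restriction to $K_P$ is irreducible. Let $\pi$ be the action of $G$ by left translations on the Hilbert space $\cH$ of functions $f:G\to V$ with
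\[
f(gme^Hn)=e^{-(\rho+i\lambda)(H)}\omega(m)^{-1}f(g),\qquad \|f\|^2=\int_K|f|^2\,dk=\int_{\bar N}|f|^2\,d\bar n<\infty .
\]
For minimal $P$, these are all the \emph{unitary principal series} representations. For trivial $\omega$ and $\lambda=0$, we get the \emph{quasi-regular} representation on $L_2(G/P)$. Write $g\in\kappa(g)P$ with $\kappa(g)\in K$, and let $J(kme^Hn)=e^{-\rho(H)}$. The Haar measure $d\bar n$ is normalized so that
\begin{equation}\label{KN}
\int_K|f|\,w\,dk=\int_{\bar N}|f(\bar n)|\,J(\bar n)\,w(\kappa(\bar n))\,d\bar n
\end{equation}
for $f\in\cH$ and right $K_P$-invariant $w\ge0$.

We regard the Schwartz space $\cS=\cS(\bar N,V)$, defined in exponential coordinates, as a subspace of $\cH$. The operators $\pi(X)$, $X\in\fg$, act on $\bar N$ as differential operators with polynomial coefficients. Hence they preserve $\cS$, and the elements of $\cS$ are smooth vectors, that is, smooth functions on $G$.

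If $P$ is minimal, put $N'=N$. In general, let $G=KA_0N_0$ be an Iwasawa decomposition with $A\subset A_0$ and $N\subset N_0$, and put $N'=(A_0\cap M)N_0$. Then
\[
\cX=G/N'\cong K\times\fa,\qquad\sigma(k,H)=ke^H,\qquad d\nu(k,H)=e^{2\rho(H)}\,dk\,dH .
\]
For minimal $P$, $\nu$ is the $G$-invariant measure on $G/N$. We normalize the dilates of $\eta\in\cS$ by
\[
\eta_H=e^{(\rho-i\lambda)(H)}\pi(e^H)\eta,\qquad\text{so that}\qquad\eta_H(\bar n)=e^{2\rho(H)}\eta(\bar n^{-H}),
\]
and set $\partial_j\eta=\frac{d}{ds}\eta_{sH_j}|_{s=0}$. The \emph{wavelet transform at scale} $H$ is the operator $T_H=T_H^\eta:\cH\to L_2(K)$ given by
\begin{equation}\label{TH}
T_H\phi(k)=\langle\phi,\pi(k)\eta_H\rangle=\int_K\langle\phi(kk'),\eta_H(k')\rangle\,dk'=\int_{\bar N}\langle\phi(k\bar n^H),\eta(\bar n)\rangle\,d\bar n .
\end{equation}
It is norm continuous in $H$, and the integral in \eqref{frame} equals $\int_{\R^r}\|T_H\phi\|^2\,dH$.

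\subsection{Scales on the compact group}
Put $\fk_0=\fk\cap\fm$ and $\fk_\gamma=\{X+\theta X:X\in\bar\fn_\gamma\}$. Then $\fk$ is the orthogonal sum of the $\fk_\gamma$, $\gamma\in\Sigma\cup\{0\}$. Fix an orthonormal basis $E_1,\dots,E_q$ of $\fk$ with $E_i\in\fk_{\gamma_i}$. Write $E_i=X_i+\theta X_i$, where $X_i\in\bar\fn_{\gamma_i}$ if $\gamma_i\ne0$ and $X_i=E_i/2$ otherwise. For $H\ge0$, let
\[
E_i^H=e^{-\gamma_i(H)}E_i,
\]
and let $|\cdot|_H$ be the Euclidean norm on $\fk$ for which these vectors are orthonormal. Since $\Ad(e^{-H})E_i^H=X_i+e^{-2\gamma_i(H)}\theta X_i$, we have
\begin{equation}\label{norms}
2^{-1/2}|X|_H\le|\Ad(e^{-H})X|\le|X|_H,\qquad X\in\fk,\ H\ge0 .
\end{equation}

In all proofs, $C$, $b$ and $\varepsilon$ denote positive constants which may change from line to line. They may depend on $\pi$ and on the Schwartz function under consideration, but not on the scales or on the representations of $K$ that occur.

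%-----------------------------------------------------------------
\section{Main result}\label{sec:main}
%-----------------------------------------------------------------
We call $\eta\in\cS$ \emph{cuspidal} if
\begin{equation}\label{cusp}
\int_{\bar U_j}\eta(\bar u\bar n)\,d\bar u=0\qquad\text{for all }\bar n\in\bar N,\ j=1,\dots,r .
\end{equation}
The cuspidal functions form a closed subspace of $\cS$ which is invariant under $\eta\mapsto\eta_H$, and hence under each $\partial_j$.

\begin{thm}[Main Result]\label{thm:main}
The representation $\pi$ is square-integrable modulo $(N',\sigma)$. More precisely:
\begin{itemize}
\item[i)] A function $\eta\in\cS$ satisfies the upper bound in \eqref{frame} if and only if it is cuspidal.
\item[ii)] Let $\eta\in\cS$ be cuspidal. For every $\xi\in\R^r$, the limit
\begin{equation}\label{Gamma}
\langle\Gamma_\eta(\xi)\phi,\phi\rangle=\lim_{R\to\infty}\Bigl\|\int_{|H|_\infty\le R}e^{-i\xi\cdot H}\,T_H\phi\,dH\Bigr\|^2
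\end{equation}
exists and defines a bounded positive operator on $\cH$. Let $O\subset\R^r$ be any non-empty open set. Then $\eta$ is admissible if and only if $\Gamma_\eta(\xi_1)+\dots+\Gamma_\eta(\xi_k)$ is boundedly invertible for some $k$ and some $\xi_1,\dots,\xi_k\in O$.
\item[iii)] Let $\zeta\in\cS$ with $v=\int_{\bar N}\zeta\,d\bar n\ne0$. For every real $R\ne0$, the difference wavelet
\begin{equation}\label{diff}
\eta=\sum_{S\subset\{1,\dots,r\}}(-1)^{|S|}\,\zeta_{R\sum_{j\in S}H_j}
\end{equation}
is admissible. With a constant $C$ independent of $R$,
\begin{equation}\label{near}
\Bigl\||R|^{-r}A_\eta-\frac{|v|^2}{\dim V}\,\mathrm{Id}\Bigr\|\le\frac{C}{|R|} .
\end{equation}
\item[iv)] For every $\varepsilon>0$, the admissible vectors in $C_c^\infty(\bar N,V)$ which have frame bounds with $C_\eta/c_\eta<1+\varepsilon$ are dense in $\cH$.
\end{itemize}
\end{thm}

For the Grassmannian of $m$-planes in $\R^{m+n}$ we have $r=1$, the cell $\bar N$ is the space of $n\times m$ matrices, and \eqref{cusp} says that $\eta$ has integral zero. For the complete flags in $\R^3$, $\bar N$ is the Heisenberg group with the two-parameter dilations $(e^{-h_1}x,e^{-h_2}y,e^{-h_1-h_2}z)$, and \eqref{cusp} reads
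\[
\iint\eta(x,y,z)\,dx\,dz=0,\qquad\iint\eta(x,y,z)\,dy\,dz=0 .
\]
Thus every derivative $\partial\zeta/\partial z$ is cuspidal, although it need not have any cancellation in the directions of the simple roots.

\begin{rem}[Relation to {\cite[Theorem 3.1 and Lemma 3.2]{D}}]
Let $G=\mathrm{SO}(3,1)_0$, let $\vartheta$ be the colatitude, and put $a=e^{-h_1}$. Then $J=(1+\cos\vartheta)/2$ on the cell, $\nu$ is a multiple of $a^{-3}\,dk\,da$, and $\eta_H=a^{-1}D_a\eta$ with the stereographic dilation $D_a$. Condition \eqref{cusp} becomes $\int_{\mathbb S^2}\eta/(1+\cos\vartheta)=0$, and \eqref{diff} becomes the function $\zeta-a^{-1}D_a\zeta$ of \cite{AV99,D}. On $\mathbb S^2$, the theorem of \cite{D} also allows non-smooth functions, and its criterion for the lower bound is more explicit than ii). We do not recover these two features.
\end{rem}

The value $\varepsilon=0$ cannot be reached in iv), even by non-smooth functions.

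\begin{prop}\label{prop:tight}
Let $\pi$ be the quasi-regular representation. Then no $\eta\in L_2(G/P)$ generates a tight frame.
\end{prop}

Finally, the frames can be sampled. In the case of the sphere, the next theorem gives fully discrete frames in the usual sense, where \cite{BV} works with controlled frames.

\begin{thm}\label{thm:disc}
Let $\eta\in\cS$ be admissible with frame bounds $c_\eta,C_\eta$, and let $0<\varepsilon<c_\eta$. Then there are $R,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. For each $H\in\delta\Z^r$ with $d(H)\le R$, choose a finite Borel partition $(Q_{H,l})_l$ of $K$ and points $k_{H,l}\in K$ with
\[
Q_{H,l}\subset k_{H,l}\exp\{X\in\fk:|X|_{H^+}\le\delta\}.
\]
Then the vectors $\bigl(\delta^re^{2\rho(H)}|Q_{H,l}|\bigr)^{1/2}\,\pi(k_{H,l}e^H)\eta$ form a frame for $\cH$ with bounds $c_\eta-\varepsilon$ and $C_\eta+\varepsilon$.
\end{thm}

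%-----------------------------------------------------------------
\section{An uncertainty principle on the compact group}\label{sec:unc}
%-----------------------------------------------------------------
Let $I_j$ be the set of indices with $\gamma_i=\alpha_j$, and let $I$ be the set of indices with $\gamma_i\in\{0,\alpha_1,\dots,\alpha_r\}$. We first show that the $E_i^H$, $i\in I$, generate $\fk$ uniformly in $H\ge0$. Let $e_1,\dots,e_q$ be the standard basis of $\R^q$.

\begin{lemma}\label{lem:family}
There are $q\times q$ matrices $\ad_i(t)$, polynomial in $t\in\R^r$, such that for $H\ge0$ and $t_j=e^{-h_j}$ the matrix of $\ad E_i^H$ in the basis $(E_l^H)$ is $\ad_i(t)$. For every $t\in[0,1]^r$, the vectors
\begin{equation}\label{brackets}
\ad_{a_1}(t)\cdots\ad_{a_{k-1}}(t)\,e_{a_k},\qquad 1\le k\le q,\quad a_1,\dots,a_k\in I,
\end{equation}
span $\R^q$.
\end{lemma}

\begin{proof}
The bracket $[E_i,E_l]$ has a component along $E_m$ only if $\gamma_m=\gamma_i+\gamma_l$ or $\gamma_m=\pm(\gamma_i-\gamma_l)$. Passing to the basis $(E_l^H)$ multiplies this structure constant by $e^{-(\gamma_i+\gamma_l-\gamma_m)(H)}$. The factor is $1$, $e^{-2\gamma_l(H)}$ or $e^{-2\gamma_i(H)}$, and so it is a monomial in $t$.

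Let $\gamma_i$ be simple and $\gamma_l\in\Sigma$. The component of $\ad_i(t)e_l$ belonging to $\gamma_i+\gamma_l$ does not depend on $t$ and represents $[X_i,X_l]+\theta[X_i,X_l]$. All other components have smaller height. By \eqref{gen} and induction on the height, the vectors \eqref{brackets} with arbitrary $k$ span $\R^q$. The span of those with $k\le k_0$ increases strictly with $k_0$ until it becomes stationary, so $k\le q$ suffices.
\end{proof}

The next lemma says that two vectors are almost orthogonal if they are smooth in complementary sets of generating directions and one of them oscillates rapidly. Step 3 of the proof is the integration by parts argument for measures carried by products of flows, see \cite{CNSW} and, for several parameters, \cite{SS}. A qualitative relative is Yuncken's theorem \cite{Yu} on the compactness of products of longitudinal operators on flag varieties.

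\begin{lemma}\label{lem:unc}
There are $C,\varepsilon>0$ with the following property. Let $H\ge0$, $j\in\{1,\dots,r\}$ and $0<\delta\le1$. Let $\tau$ be a finite-dimensional unitary representation of $K$, and let $u,v$ be vectors of norm at most one with
\[
\|\tau(E_i^H)u\|\le1\quad(i\in I\setminus I_j),\qquad\|\tau(E_i^H)v\|\le1\quad(i\in I_j).
\]
If $u=w_0+\sum_{i=1}^q\tau(E_i^H)w_i$ with $\|w_i\|\le\delta$ for $0\le i\le q$, then $|\langle u,v\rangle|\le C\delta^\varepsilon$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Fix an even probability density $\psi\in C_c^\infty(-1,1)$. For $0<s\le1$, put
\[
B_i=\int_\R s^{-1}\psi(x/s)\,\tau(\exp xE_i^H)\,dx .
\]
This is a self-adjoint contraction, and $\|B_iy-y\|\le s\|\tau(E_i^H)y\|$ for all $y$. Let $B'$ and $B''$ be the products of the $B_i$ over $I\setminus I_j$ and over $I_j$, in a fixed order, and let $B=B''B'$. Telescoping gives $\|B'u-u\|\le qs$ and $\|B''^*v-v\|\le qs$. Hence $|\langle u,v\rangle|\le\|Bu\|+2qs$. By the spectral theorem and H\"older's inequality,
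\begin{equation}\label{power}
|\langle u,v\rangle|\le\|(B^*B)^{q^2}u\|^{1/(2q^2)}+2qs .
\end{equation}
With $L=2q^2|I|$, we can write
\[
(B^*B)^{q^2}=\int_{\R^L}\Psi(x)\,\tau(g(x))\,dx,\qquad g(x)=\exp(x_LE_{i_L}^H)\cdots\exp(x_1E_{i_1}^H),
\]
where $\Psi(x)=\prod_ls^{-1}\psi(x_l/s)$. The sequence $i_1,\dots,i_L$ consists of $2q^2$ consecutive blocks, each containing every element of $I$ once. We have $\partial_{x_l}\tau(g(x))=\tau(g(x))\tau(Z_l)$, where the coordinate vector of $Z_l\in\fk$ in the basis $(E_i^H)$ is
\[
z_l(t,x)=e^{-x_1\ad_{i_1}(t)}\cdots e^{-x_{l-1}\ad_{i_{l-1}}(t)}\,e_{i_l},\qquad t=(e^{-h_1},\dots,e^{-h_r}) .
\]
Let $Z$ be the $q\times L$ matrix with columns $z_l$, and let $D(t,x)=\det(ZZ^{\mathrm T})\ge0$. This function is real analytic on $\R^r\times\R^L$.

\textbf{Step 2:} We claim that $D(t,\cdot)\not\equiv0$ for every $t\in[0,1]^r$. Divide the blocks into groups of $q$ consecutive blocks. Suppose that the variables of the first few groups have been fixed, and that the corresponding $z_l$ span $W\ne\R^q$. Let $\Pi$ be the product of the corresponding matrix exponentials. By Lemma \ref{lem:family}, one of the vectors \eqref{brackets} lies outside $\Pi^{-1}W$. Up to sign, it is a mixed derivative at $y=0$ of
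\[
e^{-y_1\ad_{a_1}(t)}\cdots e^{-y_{k-1}\ad_{a_{k-1}}(t)}\,e_{a_k},
\]
so this vector lies outside $\Pi^{-1}W$ for some $y$. In the next group, give the value $y_m$ to the variable of index $a_m$ in the $m$-th block, for $m<k$, and the value zero to all other variables. The $z_l$ belonging to $a_k$ in the $k$-th block then lies outside $W$. After at most $q$ groups the $z_l$ span $\R^q$, which proves the claim.

By analyticity, at each point of $[0,1]^r\times[-1,1]^L$ some directional derivative of $D$ in $x$, of some order $k\ge0$, is non-zero. It is bounded away from zero on a convex neighbourhood of the point. Recall that if $|f^{(k)}|\ge1$ on an interval and $k\ge1$, then $\{|f|\le\beta\}$ has measure at most $C_k\beta^{1/k}$, see \cite{CCW}. Fubini's theorem and a finite covering yield $\varepsilon_0>0$ such that
\begin{equation}\label{sublevel}
\bigl|\{x\in[-1,1]^L:D(t,x)\le2\beta\}\bigr|\le C\beta^{\varepsilon_0},\qquad t\in[0,1]^r,\quad0<\beta\le1 .
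\end{equation}

\textbf{Step 3:} Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Put $\Psi_1=\Psi\,\chi(D/\beta)$. By \eqref{sublevel}, $\|\Psi-\Psi_1\|_{L_1}\le Cs^{-L}\beta^{\varepsilon_0}$. On the support of $\Psi_1$, the matrix $(m_{li})=Z^{\mathrm T}(ZZ^{\mathrm T})^{-1}$ satisfies
\[
e_i=\sum_lm_{li}z_l,\qquad|m_{li}|\le C\beta^{-1},\qquad|\nabla_xm_{li}|\le C\beta^{-2}.
\]
Therefore
\[
\int\Psi_1\,\tau(g(x))\tau(E_i^H)w_i\,dx=-\sum_l\int\partial_{x_l}(\Psi_1m_{li})\,\tau(g(x))w_i\,dx ,
\]
and this vector has norm at most $C\delta s^{-1}\beta^{-2}$. We use $\|u\|\le1$ for the part $\Psi-\Psi_1$ and the decomposition of $u$ for the part $\Psi_1$, and obtain
\[
\|(B^*B)^{q^2}u\|\le C\bigl(s^{-L}\beta^{\varepsilon_0}+\delta s^{-1}\beta^{-2}\bigr).
\]
Choose $\beta=\delta^{1/4}$ and $s=\delta^{\varepsilon_1}$ with $\varepsilon_1=\min\{1/4,\varepsilon_0/(8L)\}$. The assertion follows from \eqref{power}.
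\end{proof}

%-----------------------------------------------------------------
\section{Upper frame bound}\label{sec:upper}
%-----------------------------------------------------------------
In this section, we prove part i) of Theorem \ref{thm:main}. We start with the size of $\eta_H$ as a function on $K$. For $H'\ge0$, let $\varpi_{H'}(k)$ be the larger of the operator norms of $\Ad(k)$ and $\Ad(k^{-1})$ on $(\fk,|\cdot|_{H'})$. This function is right $K_P$-invariant, because $\Ad(K_P)$ acts isometrically on each $\fk_\gamma$.

\begin{lemma}\label{lem:L1}
We have $J\le1$ on $\bar N$. For $\eta\in\cS$, $H\in\fa$ and $0\le H'\le H^+$,
\[
\int_K|\eta_H|\,dk\le Ce^{-d(H)/2},\qquad\int_K|\eta_H|\,\varpi_{H'}\,dk\le Ce^{b\,d(H)} .
\]
\end{lemma}

\begin{proof}
By \eqref{KN} and a change of variables,
\begin{equation}\label{change}
\int_K|\eta_H|\,w\,dk=\int_{\bar N}|\eta(\bar n)|\,J(\bar n^H)\,w(\kappa(\bar n^H))\,d\bar n .
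\end{equation}

\textbf{Step 1:} Let $\Omega\in\Lambda^{\dim\fn}\fg$ be the unit volume element of $\fn$. Since $me^Hn\cdot\Omega=\pm e^{2\rho(H)}\Omega$, we have $J(g)=|g\cdot\Omega|^{-1/2}$. Let $X=\sum_\gamma X_\gamma\in\bar\fn$. The components of $\exp X\cdot\Omega$ of $\fa$-weights $2\rho$ and $2\rho-\alpha_j$ are $\Omega$ and $X_{\alpha_j}\cdot\Omega$, and different weight spaces are orthogonal. The linear map $X_{\alpha_j}\mapsto X_{\alpha_j}\cdot\Omega$ is injective. Indeed, an element of its kernel normalizes $\fn$, whereas $[X_{\alpha_j},\theta X_{\alpha_j}]$ is a non-zero element of $\fm+\fa$ if $X_{\alpha_j}\ne0$. Consequently,
\[
J\bigl((\exp X)^H\bigr)\le\min\bigl\{1,\;Ce^{h_j/2}|X_{\alpha_j}|^{-1/2}\bigr\},\qquad j=1,\dots,r .
\]
The function $|X_{\alpha_j}|^{-1/2}$ is integrable against $|\eta|$. So \eqref{change} gives the first estimate.

\textbf{Step 2:} Let $\|g\|$ be the Hilbert--Schmidt norm of $\Ad(g)$. It is submultiplicative and $K$-bi-invariant, and $\|g^{-1}\|=\|g\|$. By \eqref{norms}, $\varpi_{H'}(k)\le\sqrt2\,\|e^{-H'}ke^{H'}\|$. Write $\bar n^H=kp$ with $k\in K$ and $p\in P$. Then
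\[
e^{-H'}ke^{H'}=\bar n^{H-H'}\cdot e^{-H'}p^{-1}e^{H'} .
\]
Both $\Ad(p^{-1})$ and $\Ad(\bar n)$ are block triangular with respect to the weight spaces of $\fa$, and conjugation by $A$ rescales the blocks. As $H'\ge0$, this gives $\|e^{-H'}p^{-1}e^{H'}\|\le\|p^{-1}\|=\|\bar n^H\|$. It also gives $\|\bar n^Y\|\le e^{b\,d(Y)}\|\bar n\|$ for all $Y\in\fa$. Since $d(H-H')\le d(H)$, we get $\varpi_{H'}(k)\le\sqrt2\,e^{2b\,d(H)}\|\bar n\|^2$. The function $\|\bar n\|$ grows polynomially, so the second estimate follows from \eqref{change}.
\end{proof}

Differentiating the dilates gives, for $\eta\in\cS$ and $H\in\fa$,
\begin{equation}\label{deriv}
\pi(E_i)\eta_H=e^{\gamma_i(H)}\bigl(\pi(X_i)\eta\bigr)_H+e^{-\gamma_i(H)}\bigl(\pi(\theta X_i)\eta\bigr)_H .
\end{equation}
Thus $\pi(E_i^{H^+})\eta_H$ is a combination of the $H$-dilates of two fixed Schwartz functions, with coefficients at most $e^{b\,d(H)}$.

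Let $\tau$ be a finite-dimensional unitary representation of $K$, and write $\tau(f)=\int_Kf(k)\tau(k)\,dk$. For a unit vector $\mathbf e\in V$, put
\begin{equation}\label{FH}
F_H=\tau(f_H),\qquad f_H(k)=\langle\mathbf e,\eta_H(k)\rangle .
\end{equation}

\begin{lemma}\label{lem:op}
Let $\eta\in\cS$, $H\in\fa$ and $d=d(H)$. Let $\Phi$ be either $F_H$ or $F_H^*$.
\begin{itemize}
\item[a)] $\|\Phi\|\le Ce^{-d/2}$.
\item[b)] $\|\tau(X)\Phi\|\le Ce^{bd}|X|_{H^+}$ for $X\in\fk$.
\item[c)] Let $\eta$ be cuspidal, $0\le s\le h_j$ and $H'=H^+-sH_j$. Then $\Phi=\Phi_0+\sum_{i=1}^q\tau(E_i^{H'})\Phi_i$ with $\|\Phi_i\|\le Ce^{bd-s}$ for $0\le i\le q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from Lemma \ref{lem:L1}.

\textbf{Step 1:} We have $\tau(X)F_H=\tau(\langle\mathbf e,\pi(X)\eta_H\rangle)$. So b) for $F_H$ follows from \eqref{deriv} and Lemma \ref{lem:L1}. Next, $F_H\tau(X)=\tau(f')$, where
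\[
f'(k)=\tfrac{d}{dy}f_H(k\exp(-yX))\big|_{y=0}=\bigl\langle\mathbf e,(\pi(\Ad(k)X)\eta_H)(k)\bigr\rangle .
\]
Hence $|f'|\le|X|_{H^+}\,\varpi_{H^+}\sum_i|\pi(E_i^{H^+})\eta_H|$. By \eqref{deriv} and the weighted estimate of Lemma \ref{lem:L1}, we obtain b) for $F_H^*$.

\textbf{Step 2:} Write $\bar n=\bar u\bar n'$ with $\bar u\in\bar U_j$ and $\bar n'\in\bar N_j$, and let $(x_l)$ be exponential coordinates on $\bar U_j$. By \eqref{cusp}, $\eta=\sum_l\partial_{x_l}g_l$ with $g_l\in\cS$. The operators $\pi(X_i)$ with $\gamma_i(H_j)>0$ form a basis of the right invariant vector fields on $\bar U_j$. Thus $\partial_{x_l}=\sum_ip_{li}\pi(X_i)$ with polynomials $p_{li}$. All these vector fields are divergence free, so $\partial_{x_l}g=\sum_i\pi(X_i)(p_{li}g)$. It follows that
\[
\eta=\sum_{\gamma_i(H_j)>0}\pi(X_i)\eta^i,\qquad\eta^i\in\cS .
\]
Now \eqref{deriv} yields
\[
\eta_H=\sum_{\gamma_i(H_j)>0}\Bigl(e^{-\gamma_i(H-H')}\,\pi(E_i^{H'})\eta^i_H-e^{-2\gamma_i(H)}\bigl(\pi(\theta X_i)\eta^i\bigr)_H\Bigr).
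\]
For the indices in this sum, $\gamma_i(H)\ge\gamma_i(H-H')\ge s-bd$, because $H'\ge0$ and $H-H'=(H-H^+)+sH_j$. Together with Lemma \ref{lem:L1}, this proves c) for $F_H$, with $\Phi_i=e^{-\gamma_i(H-H')}\tau(f^i)$ and $f^i=\langle\mathbf e,\eta^i_H\rangle$ for these indices.

To treat $F_H^*$, write $\Ad(k^{-1})E_i^{H'}=\sum_la_{li}(k)E_l^{H'}$, so that $|a_{li}|\le\varpi_{H'}$. Then
\[
\tau(E_i^{H'})\tau(f^i)=\sum_l\tau(a_{li}f^i)\,\tau(E_l^{H'}),
\]
and $\|\tau(a_{li}f^i)\|\le Ce^{bd}$ by Lemma \ref{lem:L1}. Taking adjoints proves c) for $F_H^*$.
\end{proof}

We can now prove the estimate on which the rest of the paper depends.

\begin{prop}\label{prop:AO}
Every $\eta\in\cS$ satisfies $\|T_H\|\le Ce^{-d(H)/2}$. If $\eta$ is cuspidal, then
\[
\|T_HT_\tH^*\|+\|T_H^*T_\tH\|\le Ce^{-\varepsilon|H-\tH|_\infty},\qquad H,\tH\in\fa .
\]
\end{prop}

\begin{proof}
The integral over $K$ in \eqref{TH} extends $T_H$ to $L_2(K,V)$, by zero on the orthogonal complement of $\cH$. In an orthonormal basis of $V$, this extension is a row of operators \eqref{FH}, with $\tau$ replaced by the right regular representation $\cR$ of $K$. The latter is an orthogonal sum of finite-dimensional representations. The first assertion therefore follows from Lemma \ref{lem:op} a). For the second, it suffices to estimate $\langle u,v\rangle$ for $u=\Phi x$ and $v=\tilde\Phi y$. Here $x,y$ are unit vectors, and $\Phi,\tilde\Phi$ are operators as in Lemma \ref{lem:op} for the scales $H,\tH$, possibly with different vectors $\mathbf e$.

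By symmetry, we may assume that $h_j-\tilde h_j=|H-\tH|_\infty=2s$ for some $j$. Let $d=\max\{d(H),d(\tH)\}$, and suppose first that $d\le s$. Then
\[
0\le\max\{\tilde h_j,0\}\le\tilde h_j+d\le h_j-s .
\]
Hence Lemma \ref{lem:op} c) applies with $H'=H^+-sH_j\ge0$. Moreover,
\[
|E_i^{H'}|_{H^+}=1\quad(i\in I\setminus I_j),\qquad|E_i^{H'}|_{\tH^+}\le1\quad(i\in I_j).
\]
By Lemma \ref{lem:op}, the vectors $u$ and $v$, divided by $Ce^{bd}$, satisfy the assumptions of Lemma \ref{lem:unc} at the scale $H'$ with $\delta=e^{-s}$. We conclude that $|\langle u,v\rangle|\le Ce^{2bd-\varepsilon s}$.

With these values of $b$ and $\varepsilon$, put $\varepsilon_1=\min\{1,\varepsilon/(4b)\}$. If $d\le\varepsilon_1s$, we have shown that $|\langle u,v\rangle|\le Ce^{-\varepsilon s/2}$. If $d>\varepsilon_1s$, Lemma \ref{lem:op} a) gives $|\langle u,v\rangle|\le Ce^{-d/2}\le Ce^{-\varepsilon_1s/2}$.
\end{proof}

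\begin{thm}\label{thm:upper}
If $\eta\in\cS$ is cuspidal, then the upper bound in \eqref{frame} holds. Conversely, if $\eta\in\cS$ and $\int\|T_H\phi\|^2\,dH<\infty$ for all $\phi\in C_c^\infty(\bar N,V)$, then $\eta$ is cuspidal.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:AO} and \eqref{schur}.

For the converse, fix $j$ and let $\eta^{(j)}(\bar n)$ be the integral in \eqref{cusp}. For $\bar u\in\bar U_j$ and $\bar n\in\bar N_j$, we have $(\bar u\bar n)^{H+sH_j}\to\bar n^H$ as $s\to\infty$. Since $J\le1$ on $\bar N$, the function $\phi$ is bounded on $K\bar N$. By \eqref{TH} and dominated convergence, $T_{H+sH_j}\phi(k)$ converges boundedly to
\[
G(k,H)=\int_{\bar N_j}\langle\phi(k\bar n^H),\eta^{(j)}(\bar n)\rangle\,d\bar n .
\]
By assumption, $\int_{|H|_\infty\le1}\|T_{H+sH_j}\phi\|^2\,dH\to0$. Thus the continuous function $G$ vanishes at $(1,0)$. As $\phi$ is arbitrary, $\eta^{(j)}$ vanishes on $\bar N_j$, and hence on $\bar N$.
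\end{proof}

%-----------------------------------------------------------------
\section{Lower frame bound}\label{sec:lower}
%-----------------------------------------------------------------
The lower bound is obtained from the Fourier transform in the scale variable. We normalize $d\xi$ so that Plancherel's formula holds with constant one. For cuspidal $\eta$, a Borel set $Q\subset\R^r$ and $Y\in\R^r$, put
\[
\Lambda_Q(Y)=\int_QT_H^*T_{H+Y}\,dH,\qquad\Lambda(Y)=\Lambda_{\R^r}(Y).
\]
The integrals converge weakly by Theorem \ref{thm:upper}, and $\Lambda(0)=A_\eta$.

\begin{lemma}\label{lem:Gamma}
Let $\eta\in\cS$ be cuspidal. Then $\|\Lambda_Q(Y)\|\le Ce^{-\varepsilon|Y|_\infty}$, uniformly in $Q$. The limit \eqref{Gamma} exists, and
\begin{equation}\label{GL}
\Gamma_\eta(\xi)=\int_{\R^r}e^{-i\xi\cdot Y}\Lambda(Y)\,dY
\end{equation}
in the weak sense. Moreover,
\begin{equation}\label{planch}
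\langle A_\eta\phi,\phi\rangle=\int_{\R^r}\langle\Gamma_\eta(\xi)\phi,\phi\rangle\,d\xi,\qquad\int_{\R^r}|\xi|^2\langle\Gamma_\eta(\xi)\phi,\phi\rangle\,d\xi\le C\|\phi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $B_H=T_H^*T_{H+Y}$. By Proposition \ref{prop:AO}, the norms of $B_HB_\tH^*$ and $B_H^*B_\tH$ are bounded both by $Ce^{-2\varepsilon|Y|_\infty}$ and by $Ce^{-\varepsilon|H-\tH|_\infty}$. We take the geometric mean and apply \eqref{cotlar}. This proves the first assertion for bounded $Q$, and the general case follows by a weak limit.

Let $Q$ be the cube $\{|H|_\infty\le R\}$. The squared norm in \eqref{Gamma} equals
\[
\int_{\R^r}e^{-i\xi\cdot Y}\langle\Lambda_{Q\cap(Q-Y)}(Y)\phi,\phi\rangle\,dY ,
\]
so \eqref{GL} follows by dominated convergence. By \eqref{Gamma}, $\langle\Gamma_\eta(\xi)\phi,\phi\rangle$ is almost everywhere the squared norm of the Fourier transform of the square-integrable function $H\mapsto T_H\phi$. The partial derivatives of this function are $T_H^{\partial_j\eta}\phi$, and $\partial_j\eta$ is cuspidal. Hence \eqref{planch} follows from Plancherel's formula and Theorem \ref{thm:upper}.
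\end{proof}

\begin{prop}\label{prop:crit}
Let $\eta\in\cS$ be cuspidal, and let $O\subset\R^r$ be non-empty and open. Then $A_\eta$ is boundedly invertible if and only if some finite sum $\sum_l\Gamma_\eta(\xi_l)$ with $\xi_l\in O$ is boundedly invertible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Gamma}, $\Gamma_\eta$ is norm continuous. If $\sum_l\Gamma_\eta(\xi_l)\ge c\,\mathrm{Id}$ with $c>0$, then $\sum_l\Gamma_\eta(\xi_l+\xi)\ge\frac c2\,\mathrm{Id}$ for $\xi$ in a ball around zero. Integrating over this ball and using \eqref{planch}, we see that $A_\eta$ is bounded below.

Now suppose that no such sum is boundedly invertible, and let $(\xi_l)$ be a dense sequence in $O$. There are unit vectors $\phi_k$ such that the functions $g_k(\xi)=\langle\Gamma_\eta(\xi)\phi_k,\phi_k\rangle\ge0$ satisfy $\sum_{l\le k}g_k(\xi_l)\le1/k$. By \eqref{GL}, the $g_k$ extend to uniformly bounded holomorphic functions on a tube around $\R^r$. By Montel's theorem, a subsequence converges locally uniformly. Its limit vanishes on $O$, and therefore everywhere. The second part of \eqref{planch} controls the tails of the $g_k$ uniformly. Thus $\langle A_\eta\phi_k,\phi_k\rangle=\int g_k\,d\xi\to0$ along the subsequence.
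\end{proof}

For the difference wavelets, the single point $\xi=0$ suffices. The reason is the identity \eqref{morlet} below, an analogue of Morlet's reconstruction formula with one integral. Combining a telescoping identity with almost orthogonality is an idea that goes back to Coifman, see \cite{DJS}.

\begin{thm}\label{thm:lower}
Let $\zeta\in\cS$ with $v=\int_{\bar N}\zeta\,d\bar n\ne0$. Then $\eta^0=\partial_1\cdots\partial_r\zeta$ is admissible, and in $L_2(K)$,
\begin{equation}\label{morlet}
\lim_{R\to\infty}\int_{|H|_\infty\le R}T_H^{\eta^0}\phi\,dH=\langle\phi(\cdot),v\rangle,\qquad\phi\in\cH .
\end{equation}
The functions \eqref{diff} are admissible as well, and they satisfy \eqref{near}.
\end{thm}

\begin{proof}
\textbf{Step 1:} The dilation by $sH_j$ fixes $\bar N_j$ pointwise and has Jacobian $e^{-2s\rho(H_j)}$ on $\bar U_j$. So the integrals of $\zeta_{sH_j}$ over the cosets of $\bar U_j$ do not depend on $s$, and those of $\partial_j\zeta$ vanish. This holds for every function in $\cS$, and the $\partial_j$ commute. Hence $\eta^0$ is cuspidal.

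\textbf{Step 2:} By the fundamental theorem of calculus, the integral in \eqref{morlet} is the alternating sum of the $T_H^\zeta\phi$ over the vertices $H=(\pm R,\dots,\pm R)$. The vertex $(R,\dots,R)$ has the sign $+$. At all other vertices $d(H)=R$, so their contributions tend to zero by Proposition \ref{prop:AO}. At $H=(R,\dots,R)$, we have $\bar n^H\to1$ for every $\bar n$. For continuous $\phi$, formula \eqref{TH} and dominated convergence give $T_H^\zeta\phi\to\langle\phi(\cdot),v\rangle$ in $L_2(K)$. This extends to all $\phi\in\cH$, since the $T_H^\zeta$ are uniformly bounded. Thus \eqref{morlet} holds.

Since $\omega|_{K_P}$ is irreducible, the Schur orthogonality relations give
\[
\int_K|\langle\phi(k),v\rangle|^2\,dk=\int_K\int_{K_P}|\langle\omega(m)^{-1}\phi(k),v\rangle|^2\,dm\,dk=c\,\|\phi\|^2,\qquad c=\frac{|v|^2}{\dim V}.
\]
Hence $\Gamma_{\eta^0}(0)=c\,\mathrm{Id}$, and $\eta^0$ is admissible by Proposition \ref{prop:crit}.

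\textbf{Step 3:} Let $\eta$ be given by \eqref{diff}, and let $Q$ be the cube $[0,R]^r$ or $[R,0]^r$, according to the sign of $R$. Then $\eta=\pm\int_Q\eta^0_Y\,dY$, so $\eta$ is cuspidal. If $\Lambda$ and $\Lambda^0$ belong to $\eta$ and $\eta^0$, then
\[
\Lambda(Y)=\int_Q\int_Q\Lambda^0(Y+Y'-Y'')\,dY'\,dY'' .
\]
Integration over $Y$ gives $\Gamma_\eta(0)=|R|^{2r}c\,\mathrm{Id}$, so $\eta$ is admissible. Setting $Y=0$ gives
\[
|R|^{-r}A_\eta=\int_{\R^r}\prod_{j=1}^r\max\Bigl\{1-\frac{|y_j|}{|R|},0\Bigr\}\,\Lambda^0(Y)\,dY .
\]
The product differs from one by at most $r|Y|_\infty/|R|$, and $\int\Lambda^0(Y)\,dY=c\,\mathrm{Id}$. Therefore \eqref{near} follows from the exponential decay of $\|\Lambda^0(Y)\|$.
\end{proof}

We collect these results to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part i) is contained in Theorem \ref{thm:upper}, part ii) in Lemma \ref{lem:Gamma} and Proposition \ref{prop:crit}, and part iii) in Theorem \ref{thm:lower}. For iv), note that the functions $\zeta\in C_c^\infty(\bar N,V)$ with non-zero integral are dense in $\cH$. We have $\|\zeta_H\|=e^{\rho(H)}\|\zeta\|$ and $\rho(H_j)>0$ for all $j$. So the compactly supported function \eqref{diff} tends to $\zeta$ in $\cH$ as $R\to-\infty$. By \eqref{near}, the ratio of its optimal frame bounds tends to one.
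\end{proof}

It remains to exclude tight frames. The argument is the one which shows that the bottom $|\rho|^2$ of the spectrum of a non-compact symmetric space is not an eigenvalue.

\begin{proof}[Proof of Proposition \ref{prop:tight}]
The function $J$ is a smooth $K$-invariant unit vector in $\cH$. Its differential at the identity is $-\rho\circ\mathrm{pr}$, where $\mathrm{pr}$ is the orthogonal projection of $\fg$ onto $\fa$. Hence $(\pi(X)J)(k)=\rho(\mathrm{pr}\Ad(k^{-1})X)$. Let $(S_i)$ be an orthonormal basis of $\fs$ whose first $r$ elements span $\fa$. Then
\[
\sum_i\|\pi(S_i)J\|^2=|\rho|^2=\sum_{i\le r}\rho(S_i)^2 .
\]
Suppose that \eqref{frame} holds with $c_\eta=C_\eta=c>0$. Consider the smooth function $u(H)=e^{\rho(H)}\langle\pi(e^{-H})J,\eta\rangle$ on $\fa$. Taking $\phi=J$ in \eqref{frame} gives $\int|u|^2\,dH=c$. The sum $\sum_i|\langle\pi(S_i)J,\pi(ke^H)\eta\rangle|^2$ does not depend on $k$, because $\Ad(k)$ is orthogonal on $\fs$. For $i\le r$,
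\[
e^{\rho(H)}\langle\pi(S_i)J,\pi(e^H)\eta\rangle=\rho(S_i)u(H)-\partial_{S_i}u(H).
\]
We now sum \eqref{frame} over $\phi=\pi(S_i)J$ and then drop the terms with $i>r$. This shows first that $\partial_{S_i}u\in L_2(\fa)$, so that $\operatorname{Re}\int\bar u\,\partial_{S_i}u\,dH=0$, and then that
\[
c\,|\rho|^2\ge\sum_{i\le r}\int|\rho(S_i)u-\partial_{S_i}u|^2\,dH=c\,|\rho|^2+\sum_{i\le r}\int|\partial_{S_i}u|^2\,dH .
\]
Thus $u$ is constant, which contradicts $0<\int|u|^2\,dH<\infty$.
\end{proof}

%-----------------------------------------------------------------
\section{Discrete frames}\label{sec:disc}
%-----------------------------------------------------------------
As in \cite{FG,GM}, we compare sums with integrals by estimating the oscillation of the wavelet transform. The bounds needed for its derivatives come from Proposition \ref{prop:AO}.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
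Let $0<\delta\le1$ and $\|\phi\|=1$, and denote the exponent in Proposition \ref{prop:AO} by $\varepsilon_0$. By \eqref{schur}, applied to $\delta^r$ times the counting measure, every cuspidal $\zeta\in\cS$ satisfies
\begin{equation}\label{lattice}
\delta^r\sum_{H\in Y+\delta\Z^r}\|T_H^\zeta\phi\|^2\le C,
\end{equation}
uniformly in $Y$ and $\delta$. Note that $\eta$ is cuspidal by Theorem \ref{thm:upper}.

\textbf{Step 1:} We discretize the scales. Since $T_{H+Y}-T_H=\sum_jy_j\int_0^1T_{H+sY}^{\partial_j\eta}\,ds$, estimate \eqref{lattice} gives
\begin{equation}\label{e1}
\sum_{H\in\delta\Z^r}\int_{[0,\delta]^r}\|T_{H+Y}\phi-T_H\phi\|^2\,dY\le C\delta^2 .
\end{equation}
The geometric mean of the bounds in Proposition \ref{prop:AO} is
\[
\|T_HT_\tH^*\|\le Ce^{-\varepsilon_0|H-\tH|_\infty/2}\,e^{-(d(H)+d(\tH))/4}.
\]
So \eqref{schur} also gives
\begin{equation}\label{e2}
\delta^r\sum_{H\in\delta\Z^r,\ d(H)>R}\|T_H\phi\|^2\le Ce^{-R/2}.
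\end{equation}

\textbf{Step 2:} We discretize the rotations. For a word $a=(a_1,\dots,a_m)$ in $\{1,\dots,q\}$, let $D_H^a=\cR(E_{a_1}^{H^+})\cdots\cR(E_{a_m}^{H^+})$, a left invariant differential operator on $K$. Let $F\in C^\infty(K)$, and consider $x\mapsto F(k\exp X)$ with $X=\sum_ix_iE_i^{H^+}$ on the unit ball of $\R^q$. Its derivative in $x_i$ is
\[
\Bigl(\cR\Bigl(\frac{1-e^{-\ad X}}{\ad X}E_i^{H^+}\Bigr)F\Bigr)(k\exp X).
\]
By Lemma \ref{lem:family}, its derivatives of orders $1$ to $q+1$ are therefore combinations of the functions $(D_H^aF)(k\exp X)$, $1\le|a|\le q+1$, with coefficients bounded uniformly in $H$. Sobolev's inequality for the gradient yields
\[
\sup_{|X|_{H^+}\le\delta}|F(k\exp X)-F(k)|^2\le C\delta^2\sum_{1\le|a|\le q+1}\int_{|x|\le1}|(D_H^aF)(k\exp X)|^2\,dx .
\]
For $k\in Q_{H,l}$, the left-hand side dominates $|F(k_{H,l})-F(k)|^2$. Integrating over $k\in K$, we get
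\begin{equation}\label{osc}
\sum_l\int_{Q_{H,l}}|F(k_{H,l})-F(k)|^2\,dk\le C\delta^2\sum_{1\le|a|\le q+1}\|D_H^aF\|^2 .
\end{equation}

\textbf{Step 3:} We apply this to $F=T_H\phi$ with $d(H)\le R$. Applying $\cR(X)$ to $T_H\phi$ replaces $\eta_H$ by $\pi(X)\eta_H$ in \eqref{TH}. By \eqref{deriv} and Lemma \ref{lem:L1}, $\|D_H^aT_H\|\le C_R$ for $|a|\le2q+2$. For $D=D_H^a$ and an operator $B$ with values in $C^\infty(K)$, integration by parts gives $\|DB\|^2\le\|B\|\,\|D^*DB\|$. Let $|a|\le q+1$ and $d(H),d(\tH)\le R$. We use this inequality first with $B=T_\tH T_H^*$ and then with $B=T_H(D_\tH^aT_\tH)^*$, and find
\[
\|(D_H^aT_H)(D_\tH^aT_\tH)^*\|\le C_R\|T_HT_\tH^*\|^{1/4}\le C_R\,e^{-\varepsilon_0|H-\tH|_\infty/4}.
\]
By \eqref{schur} and \eqref{osc},
\begin{equation}\label{e3}
\delta^r\sum_{H\in\delta\Z^r,\ d(H)\le R}\ \sum_l\int_{Q_{H,l}}|T_H\phi(k_{H,l})-T_H\phi(k)|^2\,dk\le C_R\,\delta^2 .
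\end{equation}

The sum of the squared moduli of the coefficients of $\phi$ in the discrete system is
\[
\delta^r\sum_{H,l}|Q_{H,l}|\,|T_H\phi(k_{H,l})|^2 .
\]
By \eqref{e1}, \eqref{e2}, \eqref{e3} and the triangle inequality, its square root differs from $\langle A_\eta\phi,\phi\rangle^{1/2}$ by at most $Ce^{-R/4}+C_R\,\delta$. Choosing first $R$ large and then $\delta_0$ small completes the proof.
\end{proof}

\end{document}
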